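\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,tikz}
\usepackage{hyperref}
\usepackage{fullpage}
\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{proposition}[theorem]{\textbf{Proposition}}
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\textbf{Remark}}
\numberwithin{equation}{section}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\ot}{\otimes}

\begin{document}
\title{Two-Term Vectors and the $R$-Matrix of Metaplectic Ice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Brubaker, Buciumas and Bump proved that a simple intertwining operator acts
  on the Whittaker coinvariants of a metaplectic principal series of $\GL(r)$
  by a twisted $R$-matrix of $U_{\sqrt v}(\widehat{\mathfrak{gl}}(n))$, and that
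  an extension of this matrix solves the Yang-Baxter equation for metaplectic
  ice. We will give short proofs of both theorems. The $R$-matrix is the only
  linear map that preserves a certain list of vectors, each having at most two
  terms. The intertwining operator preserves them because they come from the
  spherical vector, and a column of ice acts on them with symmetric
  coefficients. The Kazhdan-Patterson formula for the scattering matrix is not
  used; it comes out of the proof.
\end{abstract}
\maketitle

\section{Introduction}

For an unramified principal series of a $p$-adic reductive group, the
intertwining integral of a simple reflection acts on the line of Whittaker
functionals by a scalar. Casselman and Shalika~\cite{CS} found this scalar by
testing on one well-chosen vector. On a metaplectic cover the scalar becomes a
matrix, which was computed by Kazhdan and Patterson~\cite{KP}. Brubaker,
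Buciumas and Bump~\cite{BBB} recognized it as the $R$-matrix of a quantum group.
They also enlarged it to a solution of the Yang-Baxter equation for the lattice
model of~\cite{mice}. In this paper we will prove these two results again, by
replacing the entries of the $R$-matrix with a list of vectors that it preserves.

Let $F$ be a nonarchimedean local field with integers $\oo$, uniformizer
$\varpi$ and residue cardinality $q\equiv1\pmod{2n}$. Let $(\;,\;)$ be its
$n$-th power Hilbert symbol, and let $\psi$ be an additive character that is
trivial on $\oo$ but not on $\varpi^{-1}\oo$. Put $v=q^{-1}$ and
\begin{equation}\label{gauss}
  g(a)=q^{-1}\sum_{t\in(\oo/\varpi\oo)^\times}(t,\varpi)^a\,\psi(t/\varpi).
\end{equation}
This Gauss sum has period $n$ in $a$, and
\begin{equation}\label{gprops}
  g(0)=-v,\qquad g(a)\,g(-a)=v\quad\text{if $n\nmid a$.}
\end{equation}
The evaluation module $V_+(z)$ has a basis $v_{+a}$ with $0\leqslant a<n$.
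Writing $y=(z_1/z_2)^n$, the $R$-matrix of~\cite{BBB} is the endomorphism of
$V_+(z_1)\ot V_+(z_2)$ given, for $a\neq b$, by
\begin{equation}\label{rmatrix}
\begin{aligned}
  R_{z_1,z_2}(v_{+a}\ot v_{+a})&=\frac{y-v}{1-vy}\,v_{+a}\ot v_{+a},\\
  R_{z_1,z_2}(v_{+b}\ot v_{+a})&=g(a-b)\frac{1-y}{1-vy}\,v_{+b}\ot v_{+a}
    +\frac{1-v}{1-vy}
    \begin{cases} y\,v_{+a}\ot v_{+b}&\text{if $a>b$,}\\
                  v_{+a}\ot v_{+b}&\text{if $a<b$.}\end{cases}
\end{aligned}
\end{equation}
With $-\sqrt v$ in place of $g(a-b)$, this is Jimbo's $R$-matrix $R^0$ for
$U_{\sqrt v}(\widehat{\mathfrak{gl}}(n))$~\cite{Jimbo}. The matrix
\eqref{rmatrix} is its Drinfeld twist $J_{21}R^0J^{-1}$, where $J$ multiplies
$v_{+a}\ot v_{+b}$ by $-g(a-b)/\sqrt v$ if $a>b$ and by $1$ otherwise;
see~\cite{Resh,BBBF}. We write $\tau$ for the flip of two tensor factors.

Each $\z\in(\C^\times)^r$ gives a principal series $\pi_\z$ of the metaplectic
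cover of $\GL(r,F)$. Its space $\pi_{\z,\psi}$ of Whittaker coinvariants has a
basis $\Omega_{\rho+c}$, dual to the Whittaker functionals of~\cite{KP,CO,McN}.
Here $\rho=(r-1,\ldots,1,0)$ and $c\in\{0,\ldots,n-1\}^r$. Let
$\bar{\mathcal A}_{s_i}:\pi_\z\to\pi_{s_i\z}$ be the normalized intertwining
operator. These definitions are recalled in Section~\ref{intertwining}.

\begin{theorem}[{\cite[Theorem~1.1]{BBB}}]\label{main}
Let $\theta_\z$ be the isomorphism that sends $\Omega_{\rho+c}$ to
$v_{+(n-1-c_1)}\ot\cdots\ot v_{+(n-1-c_r)}$. If $(z_i/z_{i+1})^n\neq q$, then the
square
\[\begin{CD}
\pi_{\z,\psi}@>\theta_\z>>V_+(z_1)\ot\cdots\ot V_+(z_i)\ot V_+(z_{i+1})\ot\cdots\ot V_+(z_r)\\
@V\bar{\mathcal A}_{s_i}VV @VV(\tau R_{z_i,z_{i+1}})_{i,i+1}V\\
\pi_{s_i\z,\psi}@>\theta_{s_i\z}>>V_+(z_1)\ot\cdots\ot V_+(z_{i+1})\ot V_+(z_i)\ot\cdots\ot V_+(z_r)
\end{CD}\]
is commutative.
\end{theorem}

We do not need $\pi_\z$ to be irreducible. Remark~\ref{conventions} compares our
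conventions for the Gauss sum and the numbering with those of~\cite{BBB}.

Here is the proof in outline. Number the basis of $V_+(z)$ backwards by
$e_a=v_{+(n-1-a)}$, and extend to all $a\in\Z$ by $e_{a+n}=z^ne_a$. The vectors
\begin{equation}\label{pab}
  p_{a,b}=e_a\ot e_b+g(a-b)\,e_b\ot e_a\qquad(0<b-a\leqslant n)
\end{equation}
span $V_+(z_1)\ot V_+(z_2)$, and $\tau R_{z_1,z_2}$ carries each of them to the
vector of the same name in $V_+(z_2)\ot V_+(z_1)$ (Section~\ref{rsection}). In
rank one, $p_{a,b}$ is the image in the coinvariants of a translate of the
spherical vector. The normalized intertwining operator preserves the spherical
vector, so it does the same thing to $p_{a,b}$ that $\tau R$ does. A cutoff
extends this to any rank (Section~\ref{intertwining}). With a few more vectors,
the same lemma proves the other main result of~\cite{BBB}, the Yang-Baxter
equation for metaplectic ice (Theorem~\ref{ybe}). Sections~\ref{ybesection}
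and~\ref{intertwining} are independent of each other.

We end this introduction by comparing with earlier work. In~\cite{BBB},
Theorem~\ref{main} is proved by matching \eqref{rmatrix} against
\cite[Lemma~I.3.3]{KP}, in the form of \cite[Theorem~13.1]{McN}. The work lies in
that lemma, which evaluates a Whittaker integral of an intertwining integral.
Gao, Gurevich and Karasiewicz~\cite{GGK} and Buciumas~\cite{Buc} have given other
proofs, as part of a much broader theory. These rest on the structure of the
Gelfand-Graev representation over the Iwahori Hecke algebra and on quantum affine
Schur-Weyl duality. The proof below uses neither Hecke algebras nor the composite
of the two integrals. Theorem~\ref{ybe} is proved in~\cite{BBB} by going through
32 choices of boundary spins, each with subcases, and a more general equation is
reduced to a finite verification in~\cite{BBBGi}. Our proof is still a
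calculation, but it is a short one and is printed in full.

Several ingredients are old. When $n=1$, our argument for Theorem~\ref{main} is
essentially that of~\cite{CS}, and the cutoff is a variant of Casselman's identity
for Iwahori fixed vectors~\cite{Cas}. The rank one integral is classical, and its
functional equation underlies the Weyl group action of Chinta and
Gunnells~\cite{CG}. Up to normalization, the $p_{a,b}$ are the basic quantum wedge
relations of Kashiwara, Miwa and Stern~\cite{KMS}, twisted as in~\cite{BBBGv}.
Buciumas~\cite[Theorem~A3]{Buc} relates such wedges to spherical Whittaker
functions by means of the correspondence between intertwining operators and
$R$-matrices; we argue in the opposite direction. Finally, the description of an
$R$-matrix as the transition between two bases is familiar from factorizing
twists~\cite{MS} and stable envelopes~\cite{MO}, and factorizing twists were
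applied to free-fermionic ice by Zhong~\cite{Zhong}.

\section{The $R$-matrix}\label{rsection}

In this section and the next, $v$ is any complex number and $g$ is any function
of period $n$ satisfying \eqref{gprops}. For $z\in\C^\times$ let
$V(z)=V_+(z)\oplus\C f$, where $f$ is one more basis vector. We keep the rule
$e_{a+n}=z^ne_a$. Put
\[y_1=z_1^n,\qquad y_2=z_2^n,\qquad \Delta=y_2-vy_1,\]
and assume that $\Delta\neq0$. An expression such as $e_a\ot e_b$ names a vector
of $V(z_1)\ot V(z_2)$ and also a vector of $V(z_2)\ot V(z_1)$. For instance,
$e_0\ot e_n$ is $y_2\,e_0\ot e_0$ in the first space and $y_1\,e_0\ot e_0$ in the
second.

Define $\check R:V(z_1)\ot V(z_2)\to V(z_2)\ot V(z_1)$ by
\begin{equation}\label{rcheck}
\begin{aligned}
  \check R(f\ot f)&=f\ot f,&
  \Delta\,\check RX&=(1-v)y_2X+\gamma\,(y_2-y_1)Y,\\
  \Delta\,\check R(e_a\ot e_a)&=(y_1-vy_2)\,e_a\ot e_a,\quad&
  \Delta\,\check RY&=(1-v)y_1Y+\gamma'(y_2-y_1)X,
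\end{aligned}
\end{equation}
where $(X,Y,\gamma,\gamma')$ runs through the quadruples
\begin{align*}
  &\bigl(e_a\ot e_b,\;e_b\ot e_a,\;g(a-b),\;g(b-a)\bigr)&&(0\leqslant a<b<n),\\
  &\bigl(f\ot e_a,\;e_a\ot f,\;v,\;1\bigr)&&(1\leqslant a\leqslant n).
\end{align*}
In each case $\gamma\gamma'=v$. On $V_+(z_1)\ot V_+(z_2)$ the map $\check R$ is
$\tau R_{z_1,z_2}$, as one sees by substituting $e_a=v_{+(n-1-a)}$ in
\eqref{rmatrix}.

The \textit{distinguished vectors} are $f\ot f$, the $p_{a,b}$ of \eqref{pab}, and
\[m_a=\begin{cases}
  f\ot e_a+v\,e_a\ot f&\text{if $1\leqslant a\leqslant n$,}\\
  f\ot e_a+e_a\ot f&\text{if $1-n\leqslant a\leqslant 0$.}\end{cases}\]

\begin{lemma}\label{frame}
The distinguished vectors span $V(z_1)\ot V(z_2)$, and the $p_{a,b}$ span
$V_+(z_1)\ot V_+(z_2)$. The map $\check R$ carries each distinguished vector to the
vector of the same name in $V(z_2)\ot V(z_1)$.
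\end{lemma}

\begin{proof}
In both spaces $p_{a+n,b+n}=y_1y_2\,p_{a,b}$, so we need only consider $p_{a,b}$
with $0\leqslant a<n$. The vector $p_{a,a+n}$ equals $\Delta\,e_a\ot e_a$ in the
source and $(y_1-vy_2)\,e_a\ot e_a$ in the target, in agreement with
\eqref{rcheck}. Apart from $f\ot f$, the other vectors fall into pairs
$(p_{a,b},\,p_{b,a+n})$ and $(m_a,\,y_1y_2\,m_{a-n})$, one for each quadruple. In
the source, such a pair is
\[S=X+\gamma Y,\qquad S'=y_2Y+\gamma'y_1X.\]
It is a basis of the span of $X$ and $Y$, because
\[\Delta X=y_2S-\gamma S',\qquad \Delta Y=S'-\gamma'y_1S.\]
In the target, the pair is $X+\gamma Y$ and $y_1Y+\gamma'y_2X$. Putting these in
place of $S$ and $S'$ in the last display gives the formulas \eqref{rcheck}.
\end{proof}

\section{The Yang-Baxter equation}\label{ybesection}

We recall the Boltzmann weights from~\cite{BBB}. A vertical edge carries a spin
$+$ or $-$. A horizontal edge carries a decorated spin, which is either $-0$ or
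$+a$ with $a$ modulo $n$. The nonzero weights of an ordinary vertex with
parameter $z$ are as follows.
\[\begin{array}{|c|c|c|c|c|c|c|}\hline
&\mathtt{a}_1&\mathtt{a}_2&\mathtt{b}_1&\mathtt{b}_2&\mathtt{c}_1&\mathtt{c}_2\\\hline
\text{left, right}&+(a+1),\,+a&-0,\,-0&+(a+1),\,+a&-0,\,-0&-0,\,+0&+1,\,-0\\
\text{top, bottom}&+,\,+&-,\,-&-,\,-&+,\,+&+,\,-&-,\,+\\\hline
\text{weight}&1&z&g(a)&z&(1-v)z&1\\\hline
\end{array}\]
The $R$-vertex has two edges on its left and two on its right. We list each pair
with the upper edge first. The nonzero weights are
\[\begin{array}{|c|c|c||c|c|c|}\hline
\text{left}&\text{right}&\text{weight}&\text{left}&\text{right}&\text{weight}\\\hline
+a,+a&+a,+a&y_1-vy_2&-0,+a&+a,-0&v(y_2-y_1)\\
+a,+b&+b,+a&g(a-b)(y_2-y_1)&+a,-0&-0,+a&y_2-y_1\\
+a,+b&+a,+b&(1-v)z_1^{n-c}z_2^c&+a,-0&+a,-0&(1-v)z_1^{n-a}z_2^a\\
-0,-0&-0,-0&y_2-vy_1&-0,+a&-0,+a&(1-v)z_1^az_2^{n-a}\\\hline
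\end{array}\]
In the left half $a\not\equiv b$, and $c\equiv a-b$ with $0<c<n$. In the right
half $1\leqslant a\leqslant n$.

\begin{theorem}[{\cite[Theorem~3.1]{BBB}}]\label{ybe}
For every labeling of the six boundary edges, the two systems
\[\begin{tikzpicture}[scale=.6,baseline=-2pt]
\draw (0,-1) to[out=0,in=180] (2,1) -- (4,1);
\draw (0,1) to[out=0,in=180] (2,-1) -- (4,-1);
\draw (3,-2)--(3,2);
\node[fill=white,inner sep=1pt] at (1,0) {$R$};
\node[fill=white,inner sep=2pt] at (3,1) {$z_2$};
\node[fill=white,inner sep=2pt] at (3,-1) {$z_1$};
\end{tikzpicture}
\qquad\text{and}\qquad
\begin{tikzpicture}[scale=.6,baseline=-2pt]
\draw (0,-1) -- (2,-1) to[out=0,in=180] (4,1);
\draw (0,1) -- (2,1) to[out=0,in=180] (4,-1);
\draw (1,-2)--(1,2);
\node[fill=white,inner sep=1pt] at (3,0) {$R$};
\node[fill=white,inner sep=2pt] at (1,1) {$z_1$};
\node[fill=white,inner sep=2pt] at (1,-1) {$z_2$};
\end{tikzpicture}\]
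have the same partition function.
\end{theorem}

\begin{proof}
Both partition functions are polynomials in $z_1$ and $z_2$, so we may assume that
$\Delta\neq0$. Identify the decorated spins in a row with parameter $z$ with a
basis $[+a]$, $[-0]$ of $V(z)$ by
\[e_a=z^a[+a],\qquad f=[-0].\]
Read each diagram from left to right as a linear map, with the upper row as the
first tensor factor. This rescaling does not change the weights of the $R$-vertex
that exchange the two labels. It multiplies a weight that leaves the decorations
$(a,b)$ in place by $(z_1/z_2)^{a-b}$. So the $R$-vertex becomes $\Delta\check R$.
An ordinary vertex whose top and bottom spins are $++$, $+-$, $-+$, $--$ becomes
$z$ times the operator $A$, $B$, $C$, $D$ respectively, where
\[\begin{array}{llll}
Ae_{a+1}=e_a,\quad&Be_a=0,&Ce_1=f,\quad Ce_{a}=0\ \text{ if }a\not\equiv1,\quad
  &De_{a+1}=g(a)\,e_a,\\
Af=f,&Bf=(1-v)e_0,\quad&Cf=0,&Df=f.
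\end{array}\]
A column of two vertices is therefore $z_1z_2$ times one of the operators
\begin{align*}
  \mathbf A&=A\ot A+B\ot C,&\mathbf B&=A\ot B+B\ot D,\\
  \mathbf C&=C\ot A+D\ot C,&\mathbf D&=C\ot B+D\ot D,
\end{align*}
and the theorem says that $\check R$ intertwines each of these. By
Lemma~\ref{frame}, it is enough to show that they send every distinguished vector
to a combination of distinguished vectors \textit{whose coefficients are symmetric
in $z_1$ and $z_2$}. For then both composites send that vector to the same
combination in $V(z_2)\ot V(z_1)$.

With $\sigma=y_1+y_2$, the images are these.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|c|c|c|c|}\hline
&\mathbf A&\mathbf B&\mathbf C&\mathbf D\\\hline
f\ot f&f\ot f&(1-v)\,m_0&0&f\ot f\\
m_{a+1}\ \ (0<a<n)&m_a&(1-v)\,g(a)\,p_{0,a}&0&g(a)\,m_a\\
m_{a+1}\ \ (-n<a<0)&m_a&(1-v)\,p_{a,0}&0&g(a)\,m_a\\
m_1&m_0&0&(1+v)\,f\ot f&-v^2m_0\\
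y_1y_2\,m_{1-n}&\sigma m_0-m_n&(1-v)\,p_{0,n}&\sigma\,f\ot f&m_n-v\sigma m_0\\
p_{a+1,b+1}&p_{a,b}&0&\text{see below}&g(a)\,g(b)\,p_{a,b}\\\hline
\end{array}\]
The first and last rows are immediate. For the others, let
$\zeta=P\,f\ot e_{a+1}+Q\,e_{a+1}\ot f$ with $|a|<n$. Then
\begin{align*}
  \mathbf A\zeta&=P\,f\ot e_a+\bigl(Q+(1-v)\delta_{a,0}P\bigr)\,e_a\ot f,\\
  \mathbf B\zeta&=(1-v)\bigl(Q\,e_a\ot e_0+g(a)P\,e_0\ot e_a\bigr),\\
  \mathbf C\zeta&=\delta_{a,0}(P+Q)\,f\ot f,\\
  \mathbf D\zeta&=\bigl(g(a)P+(1-v)\delta_{a,0}Q\bigr)\,f\ot e_a+g(a)Q\,e_a\ot f.
\end{align*}
The second and third rows are the cases $(P,Q)=(1,v)$ and $(1,1)$ with $a\neq0$.
The fourth and fifth are the cases $(1,v)$ and $(y_1,y_2)$ with $a=0$; here one
uses $m_n=y_2\,f\ot e_0+vy_1\,e_0\ot f$.

Finally, $\mathbf Cp_{a+1,b+1}=0$ unless $n$ divides $a$ or $b$. After removing a
power of $y_1y_2$, we are left with
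\begin{gather*}
  \mathbf Cp_{1,b+1}=m_b\quad(0<b<n),\qquad
  \mathbf Cp_{a+1,1}=g(a)\,m_a\quad(-n<a<0),\\
  \mathbf Cp_{1,n+1}=(y_2-vy_1)(f\ot e_0-v\,e_0\ot f)=(1+v)\,m_n-v\sigma m_0.
\end{gather*}
Every coefficient that has appeared is symmetric.
\end{proof}

\section{The intertwining integral as an $R$-matrix}\label{intertwining}

We return to $v=q^{-1}$ and the Gauss sums \eqref{gauss}. We first recall the
objects that appear in Theorem~\ref{main}. The only results we quote are those
needed to define them.

\subsection*{The cover}
Let $G=\GL(r,F)$ and $K=\GL(r,\oo)$. Let $T$ be the diagonal torus, $U$ and $U^-$
the upper and lower unitriangular groups, and $B=TU$. The metaplectic cover
$\tilde G$ of \cite[Section~5]{BBB} is a central extension of $G$ by a group $\mu$
of roots of unity, which we embed in $\C^\times$. A tilde denotes a preimage in
$\tilde G$. We use two of its standard properties; see \cite[\S0.1]{KP} and
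\cite[\S2]{McN}.
\begin{enumerate}
\item[(M1)] The groups $K$, $U$ and $U^-$ lift to $\tilde G$. The lifts of
unipotent elements are canonical, commute with conjugation, and agree with the
lift of $K$ where both are defined.
\item[(M2)] If $\tilde a,\tilde b$ lie over diagonal matrices with entries
$a_j$, $b_j$, then
$\tilde a\tilde b\tilde a^{-1}\tilde b^{-1}=\prod_j(a_j,b_j)$.
\end{enumerate}
Since $q\equiv1\pmod{2n}$, the Hilbert symbol is trivial on pairs of units,
$(-1,t)=(t,t)=1$ for all $t$, and $u\mapsto(u,\varpi)$ is a character of
$(\oo/\varpi\oo)^\times$ of order exactly~$n$.

Let $\epsilon_1,\ldots,\epsilon_r$ be the standard basis of $\Z^r$. Fix $i$, and put
$s=s_i$, $\alpha=\epsilon_i-\epsilon_{i+1}$ and $y=\z^{n\alpha}$. Let $x_+(t)$ and
$x_-(t)$ be the lifts of the elementary matrices with $t$ in position $(i,i+1)$ and
$(i+1,i)$, and set
\[w(t)=x_+(t)\,x_-(-t^{-1})\,x_+(t),\qquad w=w_i=w(1)\in K.\]
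Let $\varpi^{\epsilon_1}$ be the standard lift of
$\operatorname{diag}(\varpi,1,\ldots,1)$, and let
$\varpi^{\epsilon_{j+1}}=w_j\varpi^{\epsilon_j}w_j^{-1}$. These elements commute by
(M2), so they define a homomorphism $\lambda\mapsto\varpi^\lambda$ from $\Z^r$ to
$\tilde T$.\footnote{This agrees with the standard section up to a sign that
depends only on $\lambda_1+\cdots+\lambda_r$. Such a sign has no effect on
Theorem~\ref{main}, since $R$ only permutes indices.}
By (M1), $w$ commutes with $\varpi^{\epsilon_j}$ for $j\neq i,i+1$, and by (M2),
$w^2$ commutes with $\tilde T$. Hence
\begin{equation}\label{equivariant}
  w\varpi^\lambda w^{-1}=\varpi^{s\lambda}.
\end{equation}

\subsection*{The principal series}
Let $H$ be the abelian group generated by $\mu$, $T(\oo)=T\cap K$ and the
$\varpi^{n\beta}$. Let $\chi_\z$ be the character of $H$ that is the identity on
$\mu$, is trivial on $T(\oo)$, and sends $\varpi^{n\beta}$ to $\z^{n\beta}$. The
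representation $i(\chi_\z)$ of $\tilde T$ induced from $\chi_\z$ has a
$T(\oo)$-fixed vector $\eta$, the function $\chi_\z$ extended by zero. The vectors
$\varpi^{\rho+c}\eta$ with $0\leqslant c_j<n$ are a basis, and
\begin{equation}\label{periodic}
  \varpi^{\lambda+n\beta}\eta=\z^{n\beta}\varpi^\lambda\eta.
\end{equation}
The representation $\pi_\z$ is right translation on the smooth functions
$\phi:\tilde G\to i(\chi_\z)$ with $\phi(bh)=\delta^{1/2}(b)\,b\,\phi(h)$ for
$b\in\tilde B$, where $\delta$ is the modular character and $U$ acts trivially. The
$K$-fixed vectors are the multiples of $\phi_K=\phi_K^\z$, normalized by
$\phi_K(1)=\eta$. We call a family $\phi^\z\in\pi_\z$ \textit{holomorphic} if one open
subgroup fixes all its members, and each value $\phi^\z(h)$ has holomorphic
coordinates in the above basis.

Define $\psi$ on $U$ and $U^-$ by applying it to the sum of the entries next to the
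diagonal. Let $w_0\in K$ be the antidiagonal permutation matrix, give $\oo$
measure~$1$, and put
\[\mathbf W(\phi)=\int_{U^-}\phi(\nu w_0)\,\overline{\psi(\nu)}\,d\nu,\qquad
  (\mathcal A_s\phi)(h)=\iota\int_F\phi(w^{-1}x_+(t)h)\,dt.\]
Here $\iota:i(\chi_\z)\to i(\chi_{s\z})$ is the usual identification
$\varpi^\lambda\eta\mapsto\varpi^{s\lambda}\eta$. We quote the following; see
\cite[\S\S I.2--I.3]{KP} and \cite[\S\S4,\,6]{McN}.
\begin{enumerate}
\item[(W)] The integral $\mathbf W$ converges absolutely if $|z_1|<\cdots<|z_r|$.
On holomorphic families it continues holomorphically to all $\z$, and it induces
an isomorphism $\pi_{\z,\psi}\to i(\chi_\z)$.
\item[(A)] The integral $\mathcal A_s$ converges absolutely if $|y|<1$. On
holomorphic families $(1-y)\mathcal A_s$ continues holomorphically to all $\z$, and it
is a homomorphism $\pi_\z\to\pi_{s\z}$.
\end{enumerate}
The normalized operator is
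$\bar{\mathcal A}_s=\frac{1-y}{1-vy}\,\mathcal A_s$, defined for $y\neq q$. The
Whittaker functionals of~\cite{KP,CO,McN} are the coordinates of $\mathbf W$, so
the dual basis is given by $\mathbf W(\Omega_{\rho+c})=\varpi^{\rho+c}\eta$. Thus
$\theta_\z$ is $\mathbf W$ followed by the map
\begin{equation}\label{theta}
  \varpi^{\rho+c}\eta\longmapsto e_{c_1}\ot\cdots\ot e_{c_r}.
\end{equation}
By \eqref{periodic} and the rule $e_{a+n}=z^ne_a$, formula \eqref{theta} holds for
all $c\in\Z^r$.

\subsection*{The proof}
All the $p$-adic calculation that we need is in the next lemma.

\begin{lemma}\label{rankone}
If $y\neq q$, then $\bar{\mathcal A}_s\phi_K^\z=\phi_K^{s\z}$. If $|y|<1$ and
$1\leqslant\ell\leqslant n$, then
\begin{equation}\label{twoterm}
  \int_F\phi_K(x_-(t))\,\overline{\psi(\varpi^{\ell-1}t)}\,dt
  =\eta+g(-\ell)\,\varpi^{\ell\alpha}\eta.
\end{equation}
\end{lemma}

\begin{proof}
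For $t\in\oo$ we have $\phi_K(x_-(t))=\eta$. Let $t=\varpi^{-k}u$ with
$k\geqslant1$ and $u\in\oo^\times$. Then
$x_-(t)=x_+(t^{-1})\,w(-t^{-1})\,x_+(t^{-1})$ lies in $Uw(-t^{-1})K$. Let
$d\in T(\oo)$ have $-u$ in position $i+1$ and $1$ elsewhere. By (M1),
\eqref{equivariant} and (M2) in turn,
\[w(-t^{-1})=d\,\varpi^{k\epsilon_i}\,w\,\varpi^{-k\epsilon_i}d^{-1}
  =d\,\varpi^{k\alpha}wd^{-1}=(u,\varpi)^{-k}\varpi^{k\alpha}\cdot dwd^{-1}.\]
So $\phi_K(x_-(t))=q^{-k}(u,\varpi)^{-k}\varpi^{k\alpha}\eta$, and the left side of
\eqref{twoterm} is
\begin{equation}\label{shells}
  \eta+\sum_{k\geqslant1}\Bigl(\int_{\oo^\times}(u,\varpi)^{-k}\,
  \overline{\psi(\varpi^{\ell-1-k}u)}\,du\Bigr)\varpi^{k\alpha}\eta.
\end{equation}
If $k<\ell$, the integrand is a nontrivial character of $\oo^\times$. If $k>\ell$,
it has mean zero on each coset of $\varpi\oo$. Only $k=\ell$ remains, and that
integral is $g(-\ell)$ because $(-1,\varpi)=1$.

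The vector $\mathcal A_s\phi_K$ is $K$-fixed. Since $w^{-1}x_+(t)w=x_-(-t)$, its
value at $1$ for $|y|<1$ is obtained by omitting $\psi$ from \eqref{shells} and
applying $\iota$. Only multiples of $n$ contribute, and the value is
$\bigl(1+(1-v)(y+y^2+\cdots)\bigr)\eta=\frac{1-vy}{1-y}\,\eta$. The first assertion
follows by continuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $c\in\Z^r$ with $\ell=c_{i+1}-c_i$ between $1$ and $n$, and put
$\lambda=\rho+c$. Let $P=B\cup BsB$, and let $N^-$ be the unipotent radical of the
opposite parabolic subgroup. Choose a compact open subgroup $N_0$ of $N^-$ so
small that $\psi$ is trivial on it and $\varpi^{-\lambda}N_0\varpi^\lambda\subset K$.
The image of $N_0$ in $P\backslash G$ is compact and open. So if $\kappa$ is the
characteristic function of $\tilde PN_0$, the formula
\[\Phi^\z(hw_0)=\kappa(h)\,\phi_K^\z(h\varpi^\lambda)\]
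defines a holomorphic family in $\pi_\z$.

The integral $\mathcal A_s$ involves only left translations by elements of
$\tilde P$. It therefore commutes with right translations and with multiplication
by $\kappa$. By Lemma~\ref{rankone},
\begin{equation}\label{fixed}
  \bar{\mathcal A}_s\Phi^\z=\Phi^{s\z},
\end{equation}
first for $|y|<1$ and then for all $y\neq q$ by (A).

Next we compute $\mathbf W(\Phi^\z)$. Each element of $U^-$ is uniquely
$x_-(t)\nu$ with $\nu\in N^-$, and $\kappa$ is nonzero on it exactly when
$\nu\in N_0$. Also $x_-(t)\varpi^\lambda=\varpi^\lambda x_-(\varpi^{1-\ell}t)$. In
the region of convergence, \eqref{twoterm} now gives
\[\mathbf W(\Phi^\z)
  =\operatorname{vol}(N_0)\int_F\phi_K(x_-(t)\varpi^\lambda)\,\overline{\psi(t)}\,dt
  =M\bigl(\varpi^\lambda\eta+g(-\ell)\,\varpi^{\lambda+\ell\alpha}\eta\bigr),\]
where $M=\operatorname{vol}(N_0)\,q^{1-\ell}\delta^{1/2}(\varpi^\lambda)$ is positive
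and independent of $\z$. By (W), the two ends of this equation agree for all $\z$.
Since $\lambda+\ell\alpha=\rho+sc$, it follows from \eqref{theta} that $\theta_\z$
sends the class of $M^{-1}\Phi^\z$ to
\begin{equation}\label{image}
  e_{c_1}\ot\cdots\ot e_{c_{i-1}}\ot p_{c_i,c_{i+1}}\ot e_{c_{i+2}}\ot\cdots\ot e_{c_r}.
\end{equation}
By \eqref{fixed}, the map $\theta_{s\z}\bar{\mathcal A}_s\theta_\z^{-1}$ carries
\eqref{image} to the vector of the same name for $s\z$. By Lemma~\ref{frame},
$(\tau R_{z_i,z_{i+1}})_{i,i+1}$ does the same, and the vectors \eqref{image} span.
Hence the two maps are equal.
\end{proof}

\begin{remark}\label{conventions}
With the commutator oriented as in (M2), the Gauss sum that arises contains
$(t,\varpi)$, whereas \cite[Section~5]{BBB} prints $(\varpi,t)$. Interchanging the
two arguments replaces $g(a)$ by $g(-a)$, which transposes the matrix of $\tau R$.
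The proof applies unchanged to the cover with the inverse commutator, and gives
that Gauss sum, so both orientations are covered. Also, we have numbered the
basis by $n-1-c_j$ rather than by $c_j$, so that the inequalities in
\eqref{rmatrix} agree with the table in the introduction of~\cite{BBB}. In the
numbering by $c_j$, the scattering matrix is \eqref{rcheck}, which is the formula
of Kazhdan and Patterson for this cover.
\end{remark}

\end{document}
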